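\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Short odd cycles in $4$-chromatic graphs, without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esperet and Stehl\'ik proved that if a $4$-chromatic graph has $n$ vertices and its odd cycles pairwise intersect, then one of these cycles has length at most $\tfrac12(1+\sqrt{8n-7})$. We give a self-contained proof that uses no embeddings and no structure theorem. We partition the edges of a critical subgraph of odd girth $\ell$ into $\ell$ complements of cuts, and obtain from them $1+\binom{\ell}{2}$ linearly independent functions on the vertices. The second step also determines the minimum order of a $4$-chromatic subgraph of a projective cube.
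\end{abstract}
\maketitle

\section{Introduction}

How long can the shortest odd cycle of an $n$-vertex $4$-chromatic graph be? Answering a question of Erd\H os, Kierstead, Szemer\'edi and Trotter~\cite{KST} showed that its length is $O(\sqrt n)$. The work of Nilli~\cite{Nil} and Jiang~\cite{Jia} reduced the bound to $2\sqrt n$. In the other direction, for each odd $\ell\ge3$ there is a generalized Mycielski graph with chromatic number $4$, odd girth $\ell$ and $1+\binom{\ell}{2}$ vertices~\cite{NT,You}. Whether these are the smallest examples is an open problem (see~\cite{NPW}). Esperet and Stehl\'ik~\cite{ES} showed that they are smallest among the graphs whose odd cycles pairwise intersect.

\begin{theorem}[Esperet and Stehl\'ik]\label{thm:main}
If an $n$-vertex $4$-chromatic graph has no two vertex-disjoint odd cycles, then it has an odd cycle of length at most $\tfrac12(1+\sqrt{8n-7})$.
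\end{theorem}

The proof in~\cite{ES} rests on three substantial theorems. After a case analysis of separations of order two and three, Lov\'asz's characterization of graphs without two disjoint odd cycles (see~\cite{KO}) embeds the graph in the projective plane. A theorem of Gimbel and Thomassen~\cite{GT} shows that the embedding is a quadrangulation. The bound then comes from Lins' min-max theorem~\cite{Lin} and Euler's formula.

The proof given here needs none of these results, and is complete as it stands. It has two steps. The first is a statement about signed graphs, whose terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:pack}
Let $G$ be a consistent signed graph with no two disjoint negative cycles and no odd $K_5$ minor. If a shortest negative cycle of $G$ has length $\ell$, then $E(G)$ can be partitioned into $\ell$ signatures.
\end{theorem}

Guenin~\cite{Gue} conjectured that this remains true when disjoint negative cycles are allowed; see~\cite{AG} for other known cases. Our contribution is a direct proof of the case stated. We find one signature whose contraction lowers $\ell$ by only one, and then use induction. This strategy is familiar from the cut packing theorems of Seymour~\cite{Sey} and Karzanov~\cite{Kar}.

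When all edges are negative, the signatures are the complements of cuts. The second step turns a partition into such sets into a bound on the number of vertices.

\begin{theorem}\label{thm:count}
Let $G$ be an $n$-vertex graph that is not $3$-colorable. If $E(G)$ can be partitioned into $\ell$ complements of cuts, then $n\ge1+\binom{\ell}{2}$.
\end{theorem}

The proof is a dimension count. It is in the spirit of the Heaviside functions of Varchenko and Gelfand~\cite{VG}, and of the reverse Sauer inequality~\cite{BR}, which has an algebraic proof in~\cite{MR}.

Section~\ref{sec:prelim} fixes the terminology and shows that odd $K_5$ minors do not occur in the graphs that concern us. Theorem~\ref{thm:pack} is proved in Section~\ref{sec:pack}, and Theorems~\ref{thm:count} and~\ref{thm:main} in Section~\ref{sec:short}. Section~\ref{sec:concl} contains some remarks and a question.

\section{Preliminaries}\label{sec:prelim}

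For subgraphs and walks, \emph{disjoint} means vertex-disjoint. A \emph{signed graph} is a graph, possibly with loops and parallel edges, in which each edge is positive or negative. The sign of a walk is the product of the signs of its edges. Every negative closed walk contains a negative cycle. A signed graph is \emph{consistent} if all its positive closed walks have even length, and \emph{balanced} if it has no negative cycle. We regard an ordinary graph as a signed graph with all edges negative. It is then consistent, and its negative cycles are its odd cycles.

To \emph{switch} a set $X$ of vertices is to reverse the signs of the edges with exactly one end in $X$. This preserves the sign of every closed walk. A \emph{signature} is the set of negative edges after some switching. Two assignments of signs with the same negative cycles differ by a switching~\cite{Zas}: once they are switched to agree on a maximal forest, they agree everywhere. In particular, all edges of a balanced subgraph can be made positive by switching some of its vertices.

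An \emph{odd $K_5$ minor} consists of five disjoint trees and ten further edges, one between each pair of trees, such that the ten cycles passing through exactly three of the trees are all negative. The next lemma reflects the exceptional role of $K_5$ in Lov\'asz's characterization, but it is easily proved directly.

\begin{lemma}\label{lem:K5}
Let $G$ be a $4$-chromatic graph with no two disjoint odd cycles, such that $G-v$ is $3$-colorable for every vertex $v$. Then $G$ has no odd $K_5$ minor.
\end{lemma}

\begin{proof}
Suppose it has one, and choose the five trees minimal. No edge of a tree separates two of the four edges leaving that tree from the other two, since two of the ten odd cycles would then be disjoint. So the minor is a subdivision $S$ of $K_5$, with branch vertices $x_1,\dots,x_5$, in which each subdivided triangle $\Delta_{ijk}$ is odd. As $G$ does not contain $K_5$, we may assume that the path $R$ of $S$ representing the edge $x_1x_2$ has an inner vertex. Let $M$ be the component of $G-\{x_1,x_2\}$ containing the inner vertices of $R$.

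Suppose that $M$ meets $S-V(R)$, and take a shortest path in $M$ from $R$ to $S-V(R)$. Its last vertex is a branch vertex other than $x_1,x_2$, or lies inside a subdivided edge leading to such a branch vertex. Call this branch vertex $x_3$. If the path does not already end on $\Delta_{123}$, prolong it along that subdivided edge to $x_3$. The path splits $\Delta_{123}$ into two cycles, one of which is odd. One of the two is disjoint from $\Delta_{145}$ and the other from $\Delta_{245}$, a contradiction.

Hence $V(M)\cup\{x_1,x_2\}$ avoids $\Delta_{345}$, and so induces a bipartite graph $H$. Take a $3$-coloring of $G-V(M)$. If $x_1$ and $x_2$ have the same color, then color $M$ with the other two colors. Otherwise, $2$-color $H-x_2$ with the two colors not used on $x_2$, in such a way that $x_1$ keeps its color. In both cases we have $3$-colored $G$, a contradiction.
\end{proof}

\section{Disjoint signatures}\label{sec:pack}

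Theorem~\ref{thm:pack} will follow by induction from the next lemma.

\begin{lemma}\label{lem:one}
Let $G$ and $\ell$ be as in Theorem~\ref{thm:pack}, with $\ell\ge2$. Then there is a signature $F$ such that every negative cycle has at least $\ell-1$ edges outside $F$.
\end{lemma}

\begin{proof}
Let $e=uv$ be an edge of a shortest negative cycle, and switch so that $e$ is negative. Every positive $u$--$v$ walk has length at least $\ell-1$. Call it a \emph{meridian} if equality holds. A meridian forms a negative cycle with $e$, so \emph{every negative closed walk meets every meridian}. Let $L$ be the set of vertices that lie on meridians.

Let $Q$ and $Q'$ be meridians through a vertex $x$. Their subpaths from $u$ to $x$ have the same sign, as otherwise $Q$ and $Q'$ would form two negative closed walks of total length $2\ell-2$. Exchanging these subpaths therefore gives two positive $u$--$v$ walks of total length $2\ell-2$, and both must be meridians. Thus the sign and the length of the subpath from $u$ to $x$ depend only on $x$. Switch the set of all $x\in L$ for which this sign is negative. Now all edges of meridians are positive, and $e$ is still negative.

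Write $x\le y$ if some meridian visits $x$ no later than $y$. By the exchange above, this is a partial order on $L$, with least element $u$ and greatest element $v$. Interchanging $u$ and $v$ reverses the order. For $x\le y$, we denote by $[x,y]$ any subpath of a meridian from $x$ to $y$.

The graph $G-L$ is balanced, so by switching vertices outside $L$ we make all its edges positive. An \emph{ear} is a walk with at least one edge whose ends are in $L$ and whose inner vertices are not. An ear is either a single edge, or it runs through one component of $G-L$, in which case only its first and last edges can be negative.

\begin{claim}\label{cl:ears}\leavevmode
\begin{enumerate}[\upshape(a)]
\item If two negative ears $P$ and $P'$ have no common inner vertex, then $x\le x'$ for some end $x$ of $P$ and some end $x'$ of $P'$.
\item If a negative ear has ends $x\le y$, then every $w\in L$ satisfies $x\le w$ or $w\le y$.
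\item Let $a,b,z\in L$ be pairwise incomparable, and let $P$ be a negative ear from $a$ to $b$. Then there cannot be negative ears $P_a$ from $z$ to $a$ and $P_b$ from $z$ to $b$ that both avoid the inner vertices of $P$.
\end{enumerate}
\end{claim}

For (a), close $P$ with the paths $[x,v]$ from its ends $x$, and close $P'$ with the paths $[u,x']$ to its ends $x'$. The two negative closed walks share a vertex. This vertex lies in $L$, above an end of $P$ and below an end of $P'$.

For (b), the ear and $[x,y]$ form a negative closed walk. So a meridian through $w$ meets $[x,y]$, and $w$ is comparable with a vertex between $x$ and $y$.

For (c), suppose that the two ears exist, and consider the subgraphs
\begin{gather*}
\{a\},\qquad P-a,\qquad (P_a\cup P_b)-\{a,b\},\\
([u,a]\cup[u,b]\cup[u,z])-\{a,b,z\},\qquad ([a,v]\cup[b,v]\cup[z,v])-\{a,b,z\}.
\end{gather*}
They are connected, and they are disjoint because $a,b,z$ are pairwise incomparable. They are also balanced: the second and third avoid a meridian through $a$, and the last two have only positive edges. Take a spanning tree of each. The first three trees are joined to one another by edges of $P,P_a,P_b$, and to the last two by edges of meridians at $a,b,z$. The last two are joined by $e$. Each of the ten resulting cycles has the sign of one of the three ears, of their product, or of $e$. This is an odd $K_5$ minor, and Claim~\ref{cl:ears} is proved.

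\medskip

We are still free to switch a whole component $K$ of $G-L$, and doing so changes the sign of no ear. Let $A$ and $B$ be the sets of vertices of $L$ joined to $K$ by a negative edge and by a positive edge, respectively. Switching $K$ interchanges $A$ and $B$. Each vertex of $A$ is joined to each vertex of $B$ by a negative ear through $K$.

Call $K$ \emph{bad} if there are vertices $r,w\in A$ and a negative ear $P$ avoiding $K$, with ends $a,b$, such that
\begin{itemize}
\item $r$ is incomparable with $b$, and $w$ is incomparable with $a$; and
\item each vertex of $B$ is an upper bound or a lower bound of $\{a,b,r,w\}$.
\end{itemize}

\begin{claim}\label{cl:bad}
A component $K$ cannot be bad both before and after it is switched.
\end{claim}

Suppose it is, with witnesses $P,a,b,r,w$ and $P',a',b',r',w'$, where $r,w\in A$ and $r',w'\in B$. The vertex $w$ is above both of $r',w'$ or below both. If one of $r',w'$ were an upper bound of $\{a,b,r,w\}$ and the other a lower bound, then $w$ would be comparable with $a$. So, reversing the order if necessary, we may assume that both are upper bounds.

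Since $a'\not\le w'$ and $b'\not\le r'$, no end of $P'$ is below an end of $P$. By Claim~\ref{cl:ears}(a), $P$ and $P'$ have a common inner vertex. It divides $P$ into two parts of opposite signs, so $P\cup P'$ contains a positive ear from $a'$ to one of $a,b$. By the symmetry between $(a,r)$ and $(b,w)$, we may assume that it goes to $a$. This ear forms a negative closed walk with $[u,a]$, $[a',v]$ and $e$. A negative ear through $K$ from $w$ to $w'$ forms another one with $[w,w']$. The two are disjoint, because $P$ and $P'$ avoid $K$, $w\not\le a$ and $a'\not\le w'$. This contradiction proves Claim~\ref{cl:bad}.

\medskip

Switch every bad component, so that none remains, and \emph{let $F$ be the set of negative edges}. For $x\in L$, let $h(x)$ be the length of $[u,x]$ minus $\tfrac12(\ell-1)$. Thus $[x,y]$ has length $h(y)-h(x)$.

\begin{claim}\label{cl:length}
A walk of sign $\varepsilon\in\{1,-1\}$ from $x\in L$ to $y\in L$ has at least $|h(x)-\varepsilon h(y)|$ positive edges.
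\end{claim}

By the triangle inequality, it suffices to consider an ear, say of length $p$. Suppose first that it is positive, with $h(x)\le h(y)$. Together with $[u,x]$ and $[y,v]$ it forms a positive $u$--$v$ walk of length $\ell-1+d$, where $d=p-(h(y)-h(x))$. Here $d\ge0$, and $d$ is even because $G$ is consistent. If $d=0$, then this walk is a meridian and the ear has no negative edge. Otherwise $d\ge2$, and the ear has at most two negative edges. The bound holds in both cases.

A negative ear has exactly $p-1$ positive edges. Closing it through $u$ and through $v$ gives negative closed walks of lengths $p+\ell-1\pm(h(x)+h(y))$. Both lengths are at least $\ell$, so $p-1\ge|h(x)+h(y)|$. This proves Claim~\ref{cl:length}.

\medskip

Suppose now that some negative cycle $D$ has fewer than $\ell-1$ positive edges, and choose $D$ with as few negative edges as possible. It has at least two of them, as its length is at least $\ell$. We observe that
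\begin{equation}\label{eq:inc}
\parbox{0.82\textwidth}{distinct vertices $x,y\in L$ of $D$ are incomparable if both $x$--$y$ paths of $D$ contain a negative edge.}
\end{equation}
Indeed, one of the two paths is positive. If $x\le y$, replace that path by $[x,y]$. We get a negative closed walk with fewer negative edges and, by Claim~\ref{cl:length}, no more positive edges. A negative cycle contained in it contradicts the choice of $D$.

The vertices of $L$ divide $D$ into ears. The number $q$ of negative ones is odd.

Assume first that $q\ge3$. Then $D$ consists of negative ears $P_1,\dots,P_q$ and disjoint paths $D_1,\dots,D_q$, where $P_i$ joins $D_i$ to $D_{i+1}$ (indices modulo $q$). By~\eqref{eq:inc}, vertices of $L$ on different paths $D_i$ are incomparable. Claim~\ref{cl:ears}(a), applied to $P_{i-1}$ and $P_i$ in both orders, shows that the two ends of $D_i$ are equal. So each $D_i$ is a single vertex. Applied to $P_1$ and $P_3$, it shows that $q=3$. This contradicts Claim~\ref{cl:ears}(c).

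Assume now that $q=1$, and let $P$ be the negative ear. It has only one negative edge, so $D$ also has a positive ear with two negative edges. That ear runs through a component $K$ of $G-L$, and its ends $r,w$ belong to the set $A$ of $K$. The rest of $D$ consists of two disjoint paths, $D_1$ from $a$ to $r$ and $D_2$ from $w$ to $b$, where $a,b$ are the ends of $P$. By~\eqref{eq:inc}, each vertex of $L$ on $D_1$ is incomparable with each vertex of $L$ on $D_2$. We show that $K$ is bad.

No vertex $z\in B$ lies on $D_1$. Otherwise the positive subpath of $D_1$ from $z$ to $r$, with a negative ear through $K$ from $r$ to $z$, would form a negative closed walk avoiding a meridian through $w$. Likewise, no vertex of $B$ lies on $D_2$. Since a negative ear through $K$ has an end in $B$, it follows that $P$ avoids $K$.

Let $z\in B$, and take negative ears through $K$ from $z$ to $r$ and from $z$ to $w$. Apply Claim~\ref{cl:ears}(a) to each of them and $P$. If $z$ is below neither $a$ nor $b$, we obtain $r\le a$ and $w\le b$. If $z$ is above neither, we obtain $r\ge a$ and $w\ge b$. So if $z$ were incomparable with both $a$ and $b$, we would have $r=a$ and $w=b$, contrary to Claim~\ref{cl:ears}(c). By symmetry we may therefore assume that $z>a$. Then $z$ is below neither $a$ nor $b$, so $r\le a<z$ and $w\le b$. Since $r\not\le b$, Claim~\ref{cl:ears}(b) for the ear between $r$ and $z$ gives $b\le z$. Hence $z$ is an upper bound of $\{a,b,r,w\}$; in the symmetric case it is a lower bound. Thus $K$ is bad, which is the final contradiction.
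\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
We use induction on $\ell$. If $\ell=1$, then every negative cycle meets a negative loop, and so is odd by consistency. Positive cycles are even, so $E(G)$ is itself a signature.

Let $\ell\ge2$, and take $F$ from Lemma~\ref{lem:one}. As $F$ contains no negative cycle, we can switch to make its edges positive, and then contract them, keeping all other edges. Call the resulting signed graph $G'$. Disjoint negative cycles or an odd $K_5$ minor in $G'$ would lift to $G$, so $G'$ has neither.

A closed walk of $G'$ lifts to a closed walk of $G$ of the same sign by inserting edges of $F$. As $F$ is a signature, the number of inserted edges is even if the walk is positive. Hence $G'$ is consistent. Its negative cycles have length at least $\ell-1$ by the choice of $F$, and this is attained because a shortest negative cycle of $G$ has an edge in $F$. By induction, $E(G')=E(G)\setminus F$ can be partitioned into $\ell-1$ signatures of $G'$. These are signatures of $G$ as well, and $F$ completes the partition.
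\end{proof}

\section{Short odd cycles}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $F_1,\dots,F_\ell$ be the parts. For each $i$, there is a function $s_i\colon V(G)\to\{1,-1\}$ such that an edge $xy$ belongs to $F_i$ if and only if $s_i(x)=s_i(y)$. We show that the constant function $1$ and the products $s_is_j$, for $i<j$, are linearly independent in $\mathbb R^{V(G)}$. The bound $n\ge1+\binom{\ell}{2}$ follows.

Fix $i<j$. Let $I$ be the set of vertices $x$ that are incident with an edge of $F_i$ and satisfy $s_j(x)=1$. The two ends of an edge of $F_i$ have opposite values of $s_j$, so $I$ contains one of them. Hence $s_i$ is a proper $2$-coloring of $G-I$. As $G$ is not $3$-colorable, there is an edge $xy$ with $x,y\in I$, and it belongs to $F_j$. Choose edges $xx'$ and $yy'$ in $F_i$, and define a linear form on $\mathbb R^{V(G)}$ by
\[
\varphi_{ij}(f)=f(x)-f(x')-f(y)+f(y').
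\]

Let $f=s_ps_q$ with $p<q$. Along an edge of $F_k$, the function $s_k$ keeps its value and all the others change sign. So $f$ changes sign along this edge exactly when $k\in\{p,q\}$. Put $\alpha=-1$ if $i\in\{p,q\}$, and $\alpha=1$ otherwise. Define $\beta$ in the same way for $j$. Then $f(x')=\alpha f(x)$, $f(y)=\beta f(x)$ and $f(y')=\alpha\beta f(x)$, so
\[
\varphi_{ij}(s_ps_q)=(1-\alpha)(1-\beta)f(x).
\]
This is nonzero if and only if $(p,q)=(i,j)$. Also $\varphi_{ij}(1)=0$. Applying the forms $\varphi_{ij}$ to a linear relation among our functions shows that each product has coefficient zero, and then so does the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a minimal $4$-chromatic induced subgraph of the given graph, and let $\ell$ be the length of a shortest odd cycle of $G$. By Lemma~\ref{lem:K5}, $G$ has no odd $K_5$ minor. By Theorem~\ref{thm:pack}, applied with all edges negative, $E(G)$ can be partitioned into $\ell$ complements of cuts. Theorem~\ref{thm:count} gives $n\ge|V(G)|\ge1+\binom{\ell}{2}$, that is, $\ell\le\tfrac12(1+\sqrt{8n-7})$.
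\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:count} makes no assumption about disjoint odd cycles, so it reaches beyond Theorem~\ref{thm:main}. The \emph{projective cube} $PC(2k)$ is obtained from the hypercube of dimension $2k+1$ by identifying antipodal vertices. The edges in any one of its $2k+1$ directions form the complement of a cut (see~\cite{NRS} for this connection). Consequently, a $4$-chromatic graph with a homomorphism to $PC(2k)$ has at least $k(2k+1)+1$ vertices. This is sharp, since Payan~\cite{Pay} found the generalized Mycielski graph of that order inside $PC(2k)$.

The excluded minor in Theorem~\ref{thm:pack} cannot be dropped. The graph $K_5$ has ten edges and each of its signatures has at least four, so it does not have three disjoint signatures. On the other hand, Guenin's conjecture and Theorem~\ref{thm:count} together would give the bound of Theorem~\ref{thm:main} for every $4$-chromatic graph with no odd $K_5$ minor. Can this consequence be proved without the conjecture?

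\end{document}
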